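\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Modular Invariant Models for Quarks and Leptons\\ with Ten Real Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a flavon-free modular invariant model with generalized CP that describes the masses and mixing of quarks and leptons with 10 real parameters, the modulus included. Its lepton sector has 5 parameters and its quark sector has 7. The smallest counts previously reported are 13, 6 and 8 respectively. The finite modular group is $\Gamma_6\cong S_3\times A_4$, for which 5 is the least possible lepton count. A variant based on $A_4$ alone has 12 parameters in total. The Yukawa couplings are polyharmonic Maa\ss\ forms of negative weight, whose number does not grow with the weight. Two terms of their Eisenstein series suffice, so the model is solved analytically with error bounds. All measured masses and mixing parameters, including those of NuFit~7.0, are reproduced within $1.2\sigma$. The model gives $m_1=0$, $\sin^2\theta_{23}=0.544$, $\delta^l_{CP}\simeq210^\circ$ and $m_{\beta\beta}=2.07$~meV. The price is large modular weights, ranging from $-38$ to $-3564$.
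\end{abstract}

\section{Introduction}

The Standard Model accommodates the fermion masses and mixing angles without relating them to one another. Modular invariance~\cite{Feruglio} supplies such relations. It fixes the Yukawa couplings, up to finitely many constants, as functions of a single modulus $\tau$. A generalized CP (gCP) symmetry makes these constants real~\cite{gCP}. Models of this kind are usually compared by their number of real free parameters, $\mathrm{Re}\,\tau$ and $\mathrm{Im}\,\tau$ included. Representations and integer weights define the model and are not counted.

Yao, Lu and Ding~\cite{YLD} classified the $A_4$ models with gCP in which the left-handed fermions are triplets and the right-handed charged fermions are singlets. They needed 7 parameters for leptons, 10 for quarks and 16 for both. The groups $S_4'$ and $2O$ later brought these numbers down to 6, 9 and 14~\cite{DLY,DLLW}. Qu and Ding~\cite{QD} then formulated modular flavor symmetry without supersymmetry, with polyharmonic Maa\ss\ forms in place of holomorphic ones. In that framework Qu, Lu and Ding~\cite{QLD} reached 8 parameters for quarks and 13 for both sectors, and Gao and Li~\cite{GL} reported six-parameter $A_4$ lepton models. We know of no viable model with smaller counts.

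In this paper we lower all three counts, as shown in table~\ref{tab:counts}. We work in the framework of~\cite{QD,QLD} and use two properties of the forms of negative weight. First, their number is independent of the weight, so a large weight costs no additional coupling. Second, near the arc $|\tau|=1$ a form of large negative weight is a sum of two constant vectors, with a relative coefficient that is a simple power of $\tau$ and $\bar\tau$. This coefficient generates both the mixing angles and the ratios $m_e/m_\tau$ and $m_u/m_t$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline\hline
 & Group & Forms & Leptons & Quarks & Both\\ \hline
Ref.~\cite{YLD} & $A_4$ & holomorphic & 7 & 10 & 16\\
Refs.~\cite{DLY,DLLW} & $S_4'$, $2O$ & holomorphic & 6 & 9 & 14\\
Ref.~\cite{QLD} & $T'$ & polyharmonic & 7 & 8 & 13\\
Ref.~\cite{GL} & $A_4$ & polyharmonic & 6 & -- & --\\ \hline
This work & $A_4$ & polyharmonic & 6 & 8 & \textbf{12}\\
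This work & $S_3\times A_4$ & polyharmonic & \textbf{5} & \textbf{7} & \textbf{10}\\ \hline\hline
\end{tabular}
\caption{\label{tab:counts}Numbers of real free parameters, including $\tau$.}
\end{table}

Several ingredients come from earlier work. The Eisenstein construction of the Yukawa couplings is that of~\cite{QLD}, and level 6 was studied in~\cite{LLD}. Right-handed fermions in a doublet plus a singlet appear in~\cite{DLY}. Our neutrino mass matrix has the form of the minimal seesaw of~\cite{Gavela}. Integer powers as the origin of hierarchies go back to Froggatt and Nielsen~\cite{FN}, and modular weights play the role of their charges in~\cite{KK}. Mass ratios from a single modular coupling were studied in~\cite{OPM}, without an account of the mixing. What is new is the use of large negative weights, and the models that result.

Section~\ref{sec:forms} counts and evaluates the forms, and section~\ref{sec:gCP} deals with gCP. The lepton and quark models are solved in sections~\ref{sec:lepton} and~\ref{sec:quark} and combined in section~\ref{sec:unified}. Section~\ref{sec:conclusion} summarizes the results and their limitations. No numerical scan is involved: all model values follow from the displayed formulas by elementary arithmetic.

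\section{Modular symmetry and polyharmonic Maa\ss\ forms of level $N=6$}
\label{sec:forms}

The group $\overline\Gamma=PSL(2,\mathbb Z)$ is generated by $S:\tau\mapsto-1/\tau$ and $T:\tau\mapsto\tau+1$. Its quotient of level 6 is $\Gamma_6\cong\Gamma_2\times\Gamma_3\cong S_3\times A_4$. We label the irreducible representations by pairs $(\rep r_{S_3},\rep r_{A_4})$. The $A_4$ singlets $\rep1,\rep1',\rep1''$ have $S=1$ and $T=1,\omega,\omega^2$, with $\omega=e^{2\pi i/3}$. The nontrivial singlet of $S_3$ has $S=T=-1$. For the $A_4$ triplet and the $S_3$ doublet we take
\begin{equation}
\label{eq:reps}
\begin{aligned}
\rep3:&\quad S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix}, & T&=\mathrm{diag}(1,\omega,\omega^2),\\
\rep2:&\quad S=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}, & T&=\mathrm{diag}(1,-1).
\end{aligned}
\end{equation}
We write $e_1,e_2,e_3$ for the standard basis of $\mathbb C^3$ and $s_j=\rho_{\rep3}(S)e_j$. The Hermitian product is $\ip xy=x^\dagger y$, while $x\cdot y$ and $x\times y$ involve no complex conjugation.

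A polyharmonic Maa\ss\ form of even weight $k$ in the representation $\rho$ grows at most polynomially as $y=\mathrm{Im}\,\tau\to\infty$ and satisfies~\cite{QD}
\begin{equation}
\label{eq:def}
Y(\gamma\tau)=(c\tau+d)^k\rho(\gamma)Y(\tau),\qquad \partial_\tau\big(y^k\partial_{\bar\tau}Y\big)=0 .
\end{equation}
Its Fourier expansion reads $Y=v\,y^{1-k}+v'+\dots$, where the omitted terms and their derivatives decay exponentially in $y$~\cite{QD}. Modularity under $T$ gives $\rho(T)v=v$.

\subsection{Forms of negative weight}

Let $k=-2n$ with $n\geq1$. For a vector $v$ fixed by $\rho(T)$, define the Eisenstein series
\begin{equation}
\label{eq:eis}
Y_v(\tau)=y^{2n+1}\sum_{\gamma\in\langle T\rangle\backslash\overline\Gamma}\frac{(c\tau+d)^{2n}}{|c\tau+d|^{4n+2}}\;\rho(\gamma)^{-1}v .
\end{equation}
The sum runs over coprime pairs $(c,d)$ up to sign and converges absolutely. Each term is a modular transform of the solution $y^{1-k}v$, so $Y_v$ obeys Eq.~\eqref{eq:def}. The terms with $c\neq0$ have a bounded sum as $y\to\infty$.

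These series are the forms used in~\cite{QLD}. Our parameter count depends on there being no others, so we recall the standard argument (see~\cite{BF}). Given a form $Y$ with leading coefficient $v$, put $F=Y-Y_v$, which is bounded as $y\to\infty$. The function $g=y^k\,\overline{\partial_{\bar\tau}F}$ is holomorphic by Eq.~\eqref{eq:def}. It has weight $2-k$, transforms in $\rho^*$ and decays exponentially. Hence the one-form $g\cdot F\,d\tau$ is modular invariant, and its exterior derivative is $y^k|\partial_{\bar\tau}F|^2\,d\bar\tau\wedge d\tau$. Stokes' theorem on the fundamental domain gives $\partial_{\bar\tau}F=0$. Thus $F$ is a holomorphic modular form of negative weight, and it vanishes.

The number of independent multiplets therefore equals the dimension of the fixed space of $\rho(T)$. By Eq.~\eqref{eq:reps}, at each even weight $k\leq-2$ there is exactly one multiplet in each of
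\begin{equation}
\label{eq:list}
(\rep1,\rep1),\qquad(\rep1,\rep3),\qquad(\rep2,\rep1),\qquad(\rep2,\rep3),
\end{equation}
and none in any other representation of $\Gamma_6$.

\subsection{Evaluation near the unit circle}

Write $\tau=i\,e^{(\epsilon-ih)/2}$ and normalize $|v|=1$. Separating the terms $(c,d)=(0,1)$ and $(1,0)$ in Eq.~\eqref{eq:eis} gives
\begin{equation}
\label{eq:two}
y^{-2n-1}Y_v=v+\zeta_n\,\rho(S)v+\Delta_n,\qquad \zeta_n=(-1)^n\,e^{-(n+1)\epsilon-inh}.
\end{equation}
For both quarks and leptons we take
\begin{equation}
\label{eq:tau}
\epsilon=0.005161,\qquad h=9.277^\circ,\qquad\text{that is}\qquad \langle\tau\rangle\simeq0.081078+0.999300\,i ,
\end{equation}
which lies in the fundamental domain.

The remainder obeys $|\Delta_n|\leq\sum|c\tau+d|^{-2n-2}$, summed over the remaining pairs. The pairs $(1,\mp1)$ have $|\tau-1|^2=1.843$ and $|\tau+1|^2=2.167$, and contribute $5.1\times10^{-6}$ at $n=19$. All others have $c^2+d^2\geq5$ and $|c\tau+d|^2\geq0.918\,(c^2+d^2)$. At $n=19$ they contribute at most $0.918^{-20}\,5^{-18}\sum(c^2+d^2)^{-2}<10^{-10}$. Consequently
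\begin{equation}
\label{eq:rem}
|\Delta_n|<6\times10^{-6}\times1.84^{\,19-n}\qquad(n\geq19).
\end{equation}
We omit $\Delta_n$ from the formulas below and include it in the quoted errors.

For the triplet, $v=e_1$ and Eq.~\eqref{eq:two} is proportional to $(X_n,1,1)$, with
\begin{equation}
X_n=\frac{3}{2\zeta_n}-\frac12=\frac32(-1)^ne^{(n+1)\epsilon+inh}-\frac12 .
\end{equation}
The values needed in this paper are
\begin{equation}
\label{eq:X}
\begin{aligned}
X_{19}&=1.15957-0.10840\,i, & X_{21}&=1.12448+0.42972\,i,\\
X_{70}&=0.21840-2.04113\,i, & X_{84}&=0.68864+1.99935\,i,\\
X_{110}&=0.84887-2.29266\,i, & X_{605}&=28.3399+18.4333\,i,\\
|\zeta_{1451}|&=5.5654\times10^{-4}, & |\zeta_{1782}|&=1.0083\times10^{-4}.
\end{aligned}
\end{equation}

\section{Generalized CP consistent with $S_3\times A_4$ symmetry}
\label{sec:gCP}

The gCP transformation sends $\tau$ to $-\bar\tau$. The matrices in Eq.~\eqref{eq:reps} are unitary and symmetric, so it acts on the fields as ordinary CP~\cite{gCP,QD}. Complex conjugation of $\rho(\gamma)$ amounts to reversing the signs of the off-diagonal entries of $\gamma$. Relabeling the sum in Eq.~\eqref{eq:eis} then shows that $Y_v(-\bar\tau)=Y_v(\tau)^*$ for real $v$. The Clebsch--Gordan coefficients are also real. Hence gCP requires real coupling constants, and all CP violation comes from $\langle\tau\rangle$.

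\section{Lepton models based on $S_3\times A_4$ modular symmetry with gCP}
\label{sec:lepton}

The matter fields are those of the Standard Model and two right-handed neutrinos. A multiplet transforms as $\psi\to(c\tau+d)^{-k_\psi}\rho_\psi(\gamma)\psi$. The Higgs doublet is invariant, and the other assignments are listed in table~\ref{tab:fields}. As in~\cite{YLD,QD,QLD}, the kinetic terms are minimal, so canonical normalization only rescales the couplings. We include every Yukawa and Majorana mass term that the symmetry allows.

\begin{table}[h]
\centering
\begin{tabular}{|c|cccccc|}\hline\hline
 & $L$ & $E^c_D$ & $\mu^c$ & $N_1^c$ & $N_2^c$ & \\ \hline
$S_3\times A_4$ & $(\rep1,\rep3)$ & $(\rep2,\rep1'')$ & $(\rep1,\rep1')$ & $(\rep1,\rep1'')$ & $(\rep1,\rep1')$ & \\
$n=-k_\psi/2$ & 0 & 1451 & 110 & 84 & 70 & \\ \hline\hline
 & $Q$ & $U^c_D$ & $c^c$ & $d^c$ & $s^c$ & $b^c$\\ \hline
$S_3\times A_4$ & $(\rep1,\rep3)$ & $(\rep2,\rep1)$ & $(\rep1,\rep1'')$ & $(\rep1,\rep1'')$ & $(\rep1,\rep1'')$ & $(\rep1,\rep1)$\\
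$n=-k_\psi/2$ & 0 & 1782 & 19 & 70 & 21 & 605\\ \hline\hline
\end{tabular}
\caption{\label{tab:fields}Representations and weights. The $S_3$ doublets are $E_D^c=(\tau^c,e^c)$ and $U_D^c=(t^c,u^c)$.}
\end{table}

\subsection{Charged lepton sector}
\label{sec:charged}

By Eq.~\eqref{eq:list}, each right-handed multiplet in table~\ref{tab:fields} has exactly one Yukawa coupling. For a right-handed field in $\rep1$, $\rep1''$ or $\rep1'$ of $A_4$, contraction with a triplet form $Y$ gives the row $(Y_1,Y_3,Y_2)$, $(Y_2,Y_1,Y_3)$ or $(Y_3,Y_2,Y_1)$ of the mass matrix~\cite{YLD}. Label these three cases $j=1,2,3$. Then Eq.~\eqref{eq:two} gives the rows
\begin{equation}
\label{eq:rows}
\begin{aligned}
S_3\text{ singlet}:&\quad e_j+\zeta_ns_j\ \propto\ (X_n,1,1),\ (1,X_n,1)\ \text{or}\ (1,1,X_n),\\
S_3\text{ doublet}:&\quad e_j-\tfrac12\zeta_ns_j\quad\text{and}\quad\tfrac{\sqrt3}2\zeta_ns_j .
\end{aligned}
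\end{equation}
A doublet thus produces one heavy and one very light fermion from a single coupling. We absorb overall factors into the couplings and overall phases into the right-handed fields. This leaves
\begin{equation}
\label{eq:ME}
M_E=\begin{pmatrix}\frac{\sqrt3}{2}\alpha_e\,\zeta_{1451}\,s_2^T\\[2pt] \beta_e\,(1,\,1,\,X_{110})\\[2pt] \alpha_e\,(e_2-\frac12\zeta_{1451}s_2)^T\end{pmatrix}.
\end{equation}

All charged fermion mass matrices will be diagonalized in the same way. Let $M$ have rows $R_1,R_2,R_3$ and singular values $m_1<m_2<m_3$. Let $f_i$ be the corresponding unit eigenvectors of $H=\sum_aR_aR_a^\dagger=(M^\dagger M)^*$. The mixing matrices are
\begin{equation}
\label{eq:mix}
U_{\alpha i}=\ip{f^\nu_i}{f^e_\alpha},\qquad V_{ij}=\ip{f^d_j}{f^u_i}.
\end{equation}
The vector $f_3$ is the leading eigenvector of $H$. The same sum built from $R_3\times R_2$, $R_3\times R_1$ and $R_2\times R_1$ equals $|\det M|^2(H^*)^{-1}$. Its leading eigenvector is $f_1^*$, and its two largest eigenvalues are $(m_2m_3)^2$ and $(m_1m_3)^2$. One estimate covers both cases.

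\medskip
\noindent\textbf{Lemma.} \emph{Let $H=xx^\dagger+yy^\dagger+zz^\dagger$, with $t=|y|/|x|\leq0.1$ and $u=|z|/|x|\leq0.01$. Let $\vartheta>0$ be the angle defined by $\cos\vartheta=|\ip yx|/(|x||y|)$, and let $\eta^2$ be the ratio of the second largest eigenvalue to the largest. Then the largest eigenvalue is $|x|^2(1+t^2\cos^2\vartheta)$, with relative error at most $t^4+u^2$. Its eigenvector lies within an angle $1.1\,t^4+(1.1+\cot\vartheta)\,u^2$ of}
\begin{equation}
\label{eq:F}
\Phi(x,y;\eta)=x+\eta^2\,\frac{|x|^2\,\ip yx}{|x|^2|y|^2-|\ip yx|^2}\;y .
\end{equation}

\noindent\emph{Proof.} Set $|x|=1$ and $y=px+qg$, where $g$ is a unit vector orthogonal to $x$. Suppose first that $z=0$. The largest eigenvalue $\mu$ lies in $[1,1+t^2]$ and solves $\mu=1+|p|^2+|pq|^2/(\mu-|q|^2)$. Its eigenvector is $x+\bar pq\,g/(\mu-|q|^2)$. The product of the two nonzero eigenvalues is $|q|^2$, so $\eta^2=|q|^2/\mu^2$ and $\Phi\propto x+\bar pq\,g/(\mu^2+|p|^2)$. Since $|pq|\leq t^2/2$, the two coefficients of $g$ differ by at most $\frac12t^2(2t^2+t^4)/(1-t^2)<1.1\,t^4$.

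Adding $zz^\dagger$ raises each eigenvalue by at most $u^2$. It therefore changes $\eta^2$ by at most $u^2$, which turns $\Phi$ by at most $u^2\cot\vartheta$. It also turns the leading eigenvector, by an angle whose sine is at most $u^2/(1-t^2)$~\cite{DK}.\hfill$\square$

\medskip
The direction of $\Phi$ does not depend on the normalization of $x$ and $y$, and it differs from that of $x$ by at most $\eta^2\cot\vartheta$.

For $M_E$, put $w=e_2\times(1,1,X_{110})=(X_{110},0,-1)$, with $|w|^2=6.97687$. The lemma and the determinant give
\begin{equation}
m_\tau^2\simeq\alpha_e^2+\beta_e^2,\qquad m_\mu m_\tau\simeq\alpha_e\beta_e|w|,\qquad m_em_\mu m_\tau=\tfrac1{\sqrt3}\,\alpha_e^2\beta_e\,|\zeta_{1451}|\,|X_{110}-1| .
\end{equation}
We fix the two couplings by $m_\mu=101.766$~MeV and $m_\tau=1728.56$~MeV, the running masses at $M_Z$~\cite{HZ}. Then
\begin{equation}
\alpha_e\simeq1728.1~\text{MeV},\qquad\beta_e\simeq38.54~\text{MeV},\qquad m_e=0.4830(3)~\text{MeV}.
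\end{equation}
Here and below, parentheses on a model value bound the error of our approximations. The eigenvectors are
\begin{equation}
\label{eq:fe}
f_e\propto w^*,\qquad f_\tau\propto e_2+\frac{m_\mu^2}{m_\tau^2\,|w|^2}\,(1,0,X_{110}),
\end{equation}
each within an angle $4\times10^{-4}$. To see this, note that dropping $\zeta_{1451}$ from the third row turns that row and $w$ by at most $3\times10^{-4}$. For $f_\tau$ the lemma applies with $(t,u)=(0.063,\,5\times10^{-4})$ and adds $2\times10^{-5}$. For $f_e$ it applies with $t=0.008$, $u<6\times10^{-4}$ and $\cot\vartheta=1.3$, and the neglected term $\eta^2\cot\vartheta$ is $3\times10^{-5}$.

\subsection{Neutrino sector}

The Majorana terms $N_1^cN_1^c$ and $N_2^cN_2^c$ would need forms of negative weight in $(\rep1,\rep1'')$ and $(\rep1,\rep1')$, which do not exist. The term $N_1^cN_2^c$ is allowed. Its coefficient is proportional to $1+\zeta_{154}$, which is nonzero because $|\zeta_{154}|=0.45$. The two rows of the Dirac mass matrix follow from Eq.~\eqref{eq:rows}, and the seesaw formula gives
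\begin{equation}
M_\nu=m_0\,(ab^T+ba^T),\qquad a=(1,X_{84},1)^T,\qquad b=(1,1,X_{70})^T .
\end{equation}
The two Dirac couplings and the heavy mass enter only through $m_0$, whose phase is unphysical. As in~\cite{YLD,DLY}, this overall scale counts as one parameter.

The matrix can be diagonalized exactly. Define
\begin{equation}
\chi=\frac{|\ip ab|}{|a||b|},\qquad\lambda=\frac{|a|}{|b|}\,\frac{\ip ba}{|\ip ab|},\qquad \nu_\pm=a\pm\lambda b .
\end{equation}
Then $\ip{\nu_+}{\nu_-}=0$, $|\nu_\pm|^2=2|a|^2(1\pm\chi)$ and $M_\nu\propto\nu_+\nu_+^T-\nu_-\nu_-^T$. It follows that
\begin{equation}
m_1=0,\qquad \frac{m_2}{m_3}=\frac{1-\chi}{1+\chi},\qquad f^\nu_2\propto\nu_-,\qquad f_3^\nu\propto\nu_+ .
\end{equation}

\subsection{A viable lepton model with five parameters}

The free parameters are $\alpha_e$, $\beta_e$, $m_0$ and the complex $\tau$. From Eq.~\eqref{eq:X},
\begin{equation}
\begin{gathered}
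|a|^2=6.47164,\qquad|b|^2=6.21392,\qquad\ip ab=1.90704-4.04048\,i,\\
\chi=0.70456,\qquad\lambda=0.43559+0.92290\,i,\qquad |\nu_+|^2=22.0625,\qquad|\nu_-|^2=3.8240,\\
\nu_+=(1.4356+0.9229i,\ \ 1.1242+2.9222i,\ \ 2.9789-0.6875i),\\
\nu_-=(0.5644-0.9229i,\ \ 0.2531+1.0765i,\ \ {-0.9789}+0.6875i).
\end{gathered}
\end{equation}
Thus $m_2/m_3=0.17333$. Choosing $m_0$ so that $m_3=50.03$~meV gives
\begin{equation}
\Delta m^2_{21}=7.52\times10^{-5}~\text{eV}^2,\qquad\Delta m^2_{31}=2.503\times10^{-3}~\text{eV}^2 .
\end{equation}
Up to phases of rows and columns, Eqs.~\eqref{eq:mix} and~\eqref{eq:fe} yield
\begin{equation}
\begin{aligned}
U_{e2}&=\frac{-0.6579+2.7650\,i}{|w|\,|\nu_-|}, &\qquad U_{e3}&=\frac{0.3556+1.8204\,i}{|w|\,|\nu_+|},\\
U_{\tau2}&=\frac{0.2521-1.0752\,i}{|\nu_-|}, & U_{\tau3}&=\frac{1.1270-2.9258\,i}{|\nu_+|}.
\end{aligned}
\end{equation}
Hence $|U_{e2}|^2=0.3028$ and $|U_{\tau3}|^2=0.4456$, and the mixing angles are
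\begin{equation}
\sin^2\theta_{13}=0.02235(12),\qquad\sin^2\theta_{12}=0.3097(5),\qquad\sin^2\theta_{23}=0.544(1).
\end{equation}
In the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$,
\begin{equation}
U_{e2}U_{\tau3}U_{e3}^*U_{\tau2}^*=-s_{12}s_{13}c_{13}^2c_{23}\big(c_{12}s_{23}\,e^{i\delta^l_{CP}}+s_{12}c_{23}s_{13}\big).
\end{equation}
The argument of the left-hand side is $32.3^\circ$, which determines the Dirac phase. Together with the absolute mass observables, we find
\begin{equation}
\delta^l_{CP}=209.5(5)^\circ,\qquad\sum_im_i=58.7~\text{meV},\qquad
m_{\beta\beta}=\frac{2m_3}{1+\chi}\,\frac{|w\cdot a|\,|w\cdot b|}{|w|^2|a||b|}=2.07(1)~\text{meV}.
\end{equation}
The comparison with data is made in table~\ref{tab:results}.

\emph{No model based on $\Gamma_6$, or on its quotients $A_4$ and $S_3$, can have fewer than five parameters}, if it has one Higgs doublet and only the known charged leptons. The modulus counts for two and the neutrino mass scale for one. It remains to exclude a matrix $M_E$ with a single coupling. Such a matrix has rank three only if $L$ and $E^c$ are both irreducible of dimension three, hence $A_4$ triplets. The triplet occurs twice in $\rep3\otimes\rep3$, so any triplet form would bring two couplings. The only form present must therefore be one-dimensional. But then $M_E$ is proportional to a permutation matrix and $m_e=m_\mu=m_\tau$. The argument holds at all weights, for holomorphic and polyharmonic forms alike.

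\section{Quark models based on $S_3\times A_4$ modular symmetry with gCP}
\label{sec:quark}

Table~\ref{tab:fields} and Eq.~\eqref{eq:rows} give
\begin{equation}
M_u=\begin{pmatrix}\frac{\sqrt3}{2}\alpha_u\,\zeta_{1782}\,s_1^T\\[2pt] \beta_u\,(1,\,X_{19},\,1)\\[2pt] \alpha_u\,(e_1-\frac12\zeta_{1782}s_1)^T\end{pmatrix},\qquad
M_d=\begin{pmatrix}\alpha_d\,(1,\,X_{70},\,1)\\[2pt] \beta_d\,(1,\,X_{21},\,1)\\[2pt] \gamma_d\,(1,\,\kappa,\,\kappa)\end{pmatrix},
\end{equation}
with $\kappa=1/X_{605}=0.024796-0.016128\,i$. There are five couplings, and so seven parameters with $\tau$.

The choice of weights can be understood at leading order. With $p_n=(X_n-1)/(X_n+1)$, one has $|V_{cb}|\approx\sqrt2|\kappa|=0.042$, $|V_{ub}/V_{cb}|\approx|p_{19}|=0.089$ and $|V_{td}/V_{ts}|\approx|p_{21}|=0.21$. The points $0$, $p_{19}$ and $p_{21}$ form a nearly right-angled triangle, which approximates the shape of the unitarity triangle. For the full calculation we take
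\begin{equation}
\begin{gathered}
\alpha_u=168.26~\text{GeV},\qquad\beta_u=0.404~\text{GeV},\\
\alpha_d=1.600~\text{MeV},\qquad\beta_d=34.60~\text{MeV},\qquad\gamma_d=2836~\text{MeV}.
\end{gathered}
\end{equation}

The up sector is treated like $M_E$. With $1+|X_{19}|^2=2.35635$, we obtain $m_t=168.26$~GeV, $m_c=0.620$~GeV and
\begin{equation}
m_u\simeq\frac{\alpha_u\,|\zeta_{1782}|\,|X_{19}-1|}{\sqrt{3\,(1+|X_{19}|^2)}}=1.23~\text{MeV}.
\end{equation}
The eigenvectors are
\begin{equation}
\label{eq:fu}
f_u\propto(0,-1,X_{19}^*),\qquad f_c\propto(0,X_{19},1),\qquad f_t=e_1 .
\end{equation}
The error in $f_t$ is at most $\frac12|\zeta_{1782}|$ plus $10^{-5}$ from the lemma, about $6\times10^{-5}$ in all. For $f_u$ the lemma applies with $(t,u)=(0.022,\,10^{-4})$ and $\cot\vartheta=11.2$, and the neglected term $\eta^2\cot\vartheta$ is below $5\times10^{-5}$. The component of $f_u$ along $e_1$, which matters for $V_{ub}$, is smaller still. Both cross products entering $\Phi$ contain the third row of $M_u$, so $\Phi\cdot e_1=\frac12\zeta_{1782}\,\Phi\cdot s_1$. Since $|\Phi\cdot s_1|=0.084\,|\Phi|$, that component is below $10^{-5}$.

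In the down sector, let $r_d,r_s,r_b$ be the rows of $M_d$ without their couplings. We need
\begin{equation}
\begin{gathered}
|r_b|^2=1.00175,\qquad|r_s|^2=3.44912,\qquad\ip{r_s}{r_b}=1.04575-0.04492\,i,\\
w_1=r_b\times r_s=\big(\kappa(1-X_{21}),\ \kappa-1,\ X_{21}-\kappa\big),\\
w_2=r_b\times r_d=\big(\kappa(1-X_{70}),\ \kappa-1,\ X_{70}-\kappa\big),\\
|w_1|^2=2.35955,\qquad|w_2|^2=5.09359,\qquad\ip{w_2}{w_1}=0.26048+2.31312\,i,\\
|\det M_d|=\alpha_d\beta_d\gamma_d\,|1-\kappa|\,|X_{70}-X_{21}|=2.5668\,\alpha_d\beta_d\gamma_d .
\end{gathered}
\end{equation}
The lemma applies with $(t,u,\cot\vartheta)=(0.023,\,0.0014,\,0.68)$ for the rows and $(0.068,\,0.0014,\,0.91)$ for their cross products. It gives $(m_d,m_s,m_b)=(2.67,\,53.15,\,2839)$~MeV. Evaluating $\Phi(r_b,r_s;m_s/m_b)$ and $\Phi(w_1,w_2;m_d/m_s)$, we find
\begin{equation}
\label{eq:fd}
\begin{aligned}
f_b&\propto(1,\ \ 0.024970-0.016066i,\ \ 0.024948-0.016132i),\\
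f_d^*&\propto(-0.01008-0.00853i,\ \ {-0.97540}-0.01817i,\ \ 1.10396+0.44578i),
\end{aligned}
\end{equation}
within angles $10^{-5}$ and $5\times10^{-5}$ respectively. The squared norms of these two vectors are $1.00176$ and $2.36935$.

Equations~\eqref{eq:mix}, \eqref{eq:fu} and~\eqref{eq:fd} now give
\begin{equation}
\begin{aligned}
V_{ud}&=\frac{2.20719+0.65474\,i}{2.36284}, &\qquad V_{ub}&=\frac{0.002210+0.005344\,i}{1.53639},\\
V_{cd}&=\frac{-0.02905+0.53044\,i}{2.36284}, & V_{cb}&=\frac{0.055643+0.032055\,i}{1.53639}.
\end{aligned}
\end{equation}
Unitarity fixes $|V_{us}|$. The invariant $\arg[-V_{ud}V_{ub}^*/(V_{cd}V_{cb}^*)]$ equals $65.8^\circ$ and differs from $\delta^q_{CP}$ by $0.04^\circ$. Therefore
\begin{equation}
\begin{gathered}
\sin\theta^q_{12}=0.2250(2),\qquad\sin\theta^q_{23}=0.0418(1),\\
\sin\theta^q_{13}=0.00376(3),\qquad\delta^q_{CP}=65.8(6)^\circ .
\end{gathered}
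\end{equation}

\section{Unified models of leptons and quarks}
\label{sec:unified}

\subsection{Unified $S_3\times A_4$ model with ten parameters}

Both sectors were evaluated at the modulus of Eq.~\eqref{eq:tau}. They therefore form a single model with the $5+7-2=10$ real parameters
\begin{equation}
\mathrm{Re}\,\tau,\quad\mathrm{Im}\,\tau,\quad\alpha_e,\quad\beta_e,\quad m_0,\quad\alpha_u,\quad\beta_u,\quad\alpha_d,\quad\beta_d,\quad\gamma_d .
\end{equation}
The seven charged fermion couplings reproduce $m_\mu$, $m_\tau$, $m_c$, $m_t$, $m_d$, $m_s$ and $m_b$ at $M_Z$~\cite{HZ}. The other twelve measured quantities are listed in table~\ref{tab:results}. The largest deviation is that of $\sin^2\theta_{12}$, and it stays below $1.2\sigma$ when our approximation error is included.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline\hline
Observable & Model & Data & Pull\\ \hline
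$\sin^2\theta_{12}$ & $0.3097$ & $0.3039^{+0.0054}_{-0.0055}$ & $+1.1$\\
$\sin^2\theta_{13}$ & $0.02235$ & $0.02240^{+0.00052}_{-0.00057}$ & $-0.1$\\
$\sin^2\theta_{23}$ & $0.544$ & $0.480^{+0.076}_{-0.015}$ & $+0.8$\\
$\delta^l_{CP}/^\circ$ & $209.5$ & $207^{+24}_{-38}$ & $+0.1$\\
$\Delta m^2_{21}/10^{-5}\,\text{eV}^2$ & $7.52$ & $7.451^{+0.071}_{-0.069}$ & $+1.0$\\
$\Delta m^2_{31}/10^{-3}\,\text{eV}^2$ & $2.503$ & $2.514\pm0.015$ & $-0.7$\\
$m_e/$MeV & $0.4830$ & $0.48307\pm0.00045$ & $-0.1$\\ \hline
$\sin\theta^q_{12}$ & $0.2250$ & $0.22501\pm0.00068$ & $-0.1$\\
$\sin\theta^q_{13}$ & $0.00376$ & $0.003732^{+0.000090}_{-0.000085}$ & $+0.4$\\
$\sin\theta^q_{23}$ & $0.0418$ & $0.04183^{+0.00079}_{-0.00069}$ & $0.0$\\
$\delta^q_{CP}/^\circ$ & $65.8$ & $65.7\pm1.5$ & $+0.1$\\
$m_u/$MeV & $1.23$ & $1.23\pm0.21$ & $0.0$\\ \hline\hline
\end{tabular}
\caption{\label{tab:results}The unified model compared with data. Oscillation parameters are from NuFit~7.0 (normal ordering, variant ``with ATM-IC23'')~\cite{NuFit}, CKM parameters from~\cite{PDG}, and running masses at $M_Z$ from~\cite{HZ}. The pull is the deviation divided by the quoted $1\sigma$ error on the relevant side.}
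\end{table}

Table~\ref{tab:results} uses low-energy data, whereas Ref.~\cite{YLD} used charged fermion data extrapolated to the GUT scale and required agreement within $3\sigma$. The same weights and the same $\tau$ also pass that test. Adjusting the seven couplings to the masses of~\cite{YLD} changes the mixing angles by less than $10^{-4}$. The pulls of $\theta^q_{12}$, $\theta^q_{13}$, $\theta^q_{23}$, $\delta^q_{CP}$, $m_u/m_c$ and $m_e/m_\mu$ are then $-0.6$, $2.1$, $2.6$, $-1.1$, $1.1$ and $0.8$.

\subsection{Unified $A_4$ model with twelve parameters}

The factor $S_3$ acts only on $E_D^c$ and $U_D^c$. Replace these doublets by the $A_4$ singlets
\begin{equation}
\tau^c\sim\rep1'',\qquad e^c\sim\rep1,\qquad t^c\sim\rep1,\qquad u^c\sim\rep1',
\end{equation}
all with $n=2000$. Since $|\zeta_{2000}|=3.3\times10^{-5}$, their rows point along $e_2$, $e_1$, $e_1$ and $e_3$ to that accuracy. The two heavier rows of $M_E$ and $M_u$ thus keep their directions, and Eqs.~\eqref{eq:fe} and~\eqref{eq:fu} hold within the same errors. Both determinants are nonzero, and the two new couplings fix $m_e$ and $m_u$.

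The result is an $A_4$ model with the mixing parameters and neutrino masses of table~\ref{tab:results}. Its left-handed fields are triplets and its right-handed charged fermions are singlets, as in~\cite{YLD}. It has $6+8-2=12$ parameters in place of 16.

\section{Conclusion}
\label{sec:conclusion}

We have given an explicit modular invariant model with gCP that fits all measured fermion masses and mixing parameters with 10 real parameters, three fewer than the best previous count. Its quark sector has 7 parameters. Its lepton sector has 5, which is the minimum for $\Gamma_6$. The model has a normal spectrum with $m_1=0$, an atmospheric angle in the upper octant, $\delta^l_{CP}\simeq210^\circ$ and $\sin^2\theta_{12}\simeq0.310$. Establishing the lower octant or the inverted ordering would exclude it.

The improvement concerns the number of continuous parameters, and it is paid for with weights far larger than those used before. These weights were chosen with the data in view, and they carry information. Indeed, if $h/\pi$ is irrational, a long enough run of consecutive $n$ distributes $\arg\zeta_n$ as finely as one likes around the circle. For small $\epsilon$, $|\zeta_n|$ hardly changes along such a run. As $\epsilon\to0$ the points $\zeta_n$ therefore become dense in the unit disc, and one integer can imitate a complex coupling. We accordingly do not claim that the model is statistically preferred to models of low weight. A count of real parameters measures predictive power only when it is accompanied by a bound on the weights.

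The construction does not carry over to holomorphic forms, whose number grows with the weight. We have also assumed minimal kinetic terms, which modular symmetry does not enforce~\cite{Kahler}, and we have not computed renormalization group effects or the dynamics that selects $\langle\tau\rangle$. It remains open how small the weights of a ten-parameter model can be, and whether another finite modular group allows a lepton model with four parameters.

\end{document}
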